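\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor=blue]{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{The Lindeberg-Feller and Berry-Esseen theorems for Gibbs-Markov dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_1,\dots,F_k$ be centered square integrable functions on a mixing Gibbs-Markov system, let $\tau_1<\dots<\tau_k$, and let $s^2$ be the variance of $S=\sum_i F_i\circ T^{\tau_i}$. We prove that
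$$\sup_x|\mu(S\les xs)-\Phi(x)|\les C\Big(\frac Ws+\sum_{i=1}^k\int_{\{|F_i|>W\}}\min\Big\{\frac{F_i^2}{s^2},\frac{|F_i|^3}{s^3}\Big\}d\mu\Big),$$
where $W$ is the Bowen constant of the partial sums and $C$ depends only on the system. Both terms are of optimal order. Nothing is assumed about gaps between the summands, a modulus of continuity or the growth of the variance. We deduce the Lindeberg theorem for dynamical arrays under an optimal regularity condition, together with a converse of Feller type. Further applications are the optimal rate in the central limit theorem for functions with the Bowen property and for arbitrary quasimorphisms along random walks.
\end{abstract}

\section{Introduction}
Three classical theorems govern the normal approximation of a sum of independent centered random variables $X_i$ with total variance $s^2$. Lindeberg's condition implies the central limit theorem (CLT). By Feller's theorem it is also necessary if the summands are negligible. The Berry-Esseen theorem, in its form for finite variances, bounds the error by a multiple of $\sum_i\E\min\{|X_i/s|^2,|X_i/s|^3\}$ (see \cite{Feller,Petrov}).

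Denker, Senti and Zhang \cite{DSZ} carried the first of these theorems over to dynamical arrays $\sum_{i\les k_n}F_{n,i}\circ T^{\tau_{n,i}}$ on Gibbs-Markov systems. Besides the Lindeberg condition, their theorem needs gaps of order $\log k_n$ between the summands and a bound on a weighted sum of their Lipschitz norms. It gives neither a rate nor a converse.

More is known for special classes of summands. Utev \cite{Utev} proved the Lindeberg theorem for $\varphi$-mixing arrays, which covers functions of boundedly many consecutive blocks of symbols; see Janson \cite{Janson} for $m$-dependent arrays. Under $m$-dependence the bound by the sum of third moments is due to Shergin \cite{Shergin}, see also \cite{ChenShao}. For ergodic sums of a single locally H\"older function, Gou\"ezel \cite{Gouezel} characterized the limit laws and the rates. For stationary functionals of independent variables, Jirak \cite{Jirak1,Jirak2} obtained the optimal rate under weighted summability of $L^p$ dependence coefficients. The closest non-stationary results are those of Dolgopyat and Hafouta \cite{DH1,DH2}, who proved the rate $O(1/s)$ with no assumption on the growth of $s$; in the dynamical case the observables have uniformly bounded H\"older or variation norms. Hafouta \cite{Hafouta} treats unbounded functions of Markov paths which are exponentially well approximated by local ones, under further hypotheses on moments or on the variance. For arbitrary quasimorphisms, and for the closely related functions with the Bowen property \cite{Bowen,CCCR}, the CLT was proved by Bj\"orklund and Hartnick \cite{BH} and by Carrasco and Rodriguez-Hertz \cite{CRH} in their respective settings, without a rate.

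We prove all three classical theorems for dynamical arrays. The main result, Theorem \ref{thm:main}, is the inequality of the abstract, in a version that also allows each summand to overlap the next $m-1$ ones. The only regularity that enters is the oscillation of the partial sums on cylinders, and some control of this quantity is indispensable. In the theorem of \cite{DSZ} the gap condition can then be deleted, and the sum of the weighted Lipschitz norms can be replaced by their maximum. The resulting condition cannot be weakened. Under the norm condition of \cite{DSZ} the Lindeberg condition turns out to be necessary for negligible arrays. To our knowledge the rate is new even for the ergodic sums of one bounded function with the Bowen property over a Bernoulli shift. We do not cover observables of unbounded oscillation on cylinders, which are allowed in \cite{Gouezel,Hafouta,Jirak1}, and our constants are not explicit.

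Without a modulus of continuity the perturbed transfer operators are of no direct use. Martingale approximation \cite{Gordin} is available, but for general martingales a logarithm is lost \cite{Bolthausen1}. The main new step removes this logarithm from the third moment. The partial sums are close to a martingale in both directions of time, a feature also present in \cite{BH}. We combine the forward and the backward Az\'ema-Yor martingale \cite{AY} of the running maximum, and find that the third moment cancels up to small errors. The remaining steps use known ideas: comparison of laws with three matching moments, as with Zolotarev's ideal metrics (cf.\ \cite{Jirak1}), blocks of comparable variance as in \cite{DH1,DH2}, and induction on the number of summands as in \cite{Bolthausen2}.

Section \ref{sec:GM} fixes the setting. Sections \ref{sec:aa} and \ref{sec:third} develop the estimates for almost additive families over a $\psi$-mixing sequence, and Section \ref{sec:BE} proves the Berry-Esseen theorem for such families. Section \ref{sec:arrays} contains the theorems on dynamical arrays and the examples showing that they are sharp. Section \ref{sec:appl} treats Birkhoff sums and random walks.

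\section{Gibbs-Markov systems}\label{sec:GM}
Let $T$ preserve the measure of a standard probability space $(\Omega,\mathcal B,\mu)$, and let $\alpha$ be a countable generating partition with at least two atoms. The $j$-th symbol of $x$ is the atom containing $T^jx$. An $\ell$-cylinder is an atom of $\bigvee_{j<\ell}T^{-j}\alpha$. Given $r\in(0,1)$, put $r(x,y)=r^\ell$, where $\ell$ is minimal such that $x$ and $y$ lie in different $\ell$-cylinders. All statements are understood modulo null sets.

\begin{definition}[\cite{AD}]
$(\Omega,\mu,T,\alpha)$ is a Gibbs-Markov system if the following holds.
\begin{enumerate}
\item $T$ maps each $a\in\alpha$ bijectively, and nonsingularly in both directions, onto a union of atoms, and $\inf_{a\in\alpha}\mu(Ta)>0$.
\item There are $r\in(0,1)$ and $M>0$ such that, for every $\ell$-cylinder $a$, the Jacobian $v_a'$ of the inverse branch $T^\ell a\to a$ satisfies $|v_a'(x)/v_a'(y)-1|\les M\,r(x,y)$ on $T^\ell a$.
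\end{enumerate}
\end{definition}

We always assume that the system is topologically mixing. Let $D_\alpha f$ be the supremum of the Lipschitz constants of $f$ on the atoms of $\alpha$, and let $L$ be the space of functions with $\|f\|:=\|f\|_\infty+D_\alpha f<\infty$. By \cite[Theorem 1.6]{AD}, the transfer operator $\mathcal L$ satisfies
\begin{equation}\label{eq:gap}
\Big\|\mathcal L^kf-\int f\,d\mu\Big\|\les C\theta^k\|f\|\qquad(f\in L,\ k\ges0)
\end{equation}
for some $\theta\in(0,1)$. We use this through the following well-known consequence.

\begin{lemma}\label{lem:psi}
There is a constant $K$ such that for every union $A$ of $\ell$-cylinders, every $B\in\mathcal B$ and every $k\ges0$,
$$|\mu(A\cap T^{-\ell-k}B)-\mu(A)\mu(B)|\les K\theta^k\mu(A)\mu(B).$$
\end{lemma}
\begin{proof}
For an $\ell$-cylinder $a$ we have $\mathcal L^\ell{\bf 1}_a=v_a'{\bf 1}_{T^\ell a}$. The definition gives $\|\mathcal L^\ell{\bf 1}_a\|\les C\mu(a)$. Apply \eqref{eq:gap}, integrate over $B$ and sum over $a\subset A$.
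\end{proof}

Let $\var_\ell f$ be the supremum of the essential oscillations of $f$ on $\ell$-cylinders, and $\var_\infty f=0$. For $\ell\ges1$, the map $T^j$ sends each $(\ell+j)$-cylinder onto an $\ell$-cylinder, and every $\ell$-cylinder arises in this way. Hence
\begin{equation}\label{eq:var}
\var_{\ell+j}(f\circ T^j)=\var_\ell f\les r^\ell D_\alpha f.
\end{equation}

We write $\Phi$ for the standard normal distribution function, $\E[U;A]$ for $\E(U{\bf 1}_A)$, and
$$\Delta(U):=\sup_x\big|\PP(U\les x\|U\|_2)-\Phi(x)\big|,\qquad \Psi(x):=\min\{x^2,|x|^3\}.$$
The letter $C$ denotes varying constants that depend only on the system, and in Sections \ref{sec:aa}--\ref{sec:BE} only on $K$ and $\theta$.

\section{Almost additive families}\label{sec:aa}
Let $\xi_0,\dots,\xi_N$ be random elements and $\F_{a,b}=\sigma(\xi_a,\dots,\xi_b)$. We assume that for all $b$ and all $k\ges0$,
\begin{equation}\label{eq:mix}
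|\PP(A\cap B)-\PP(A)\PP(B)|\les K\theta^k\PP(A)\PP(B)\qquad(A\in\F_{0,b},\ B\in\F_{b+k+1,N}).
\end{equation}
This persists if we reverse the sequence, merge consecutive terms, append constant terms, or attach an independent variable to each term. By a monotone class argument, the joint law of $(\xi_i)_{i\les b}$ and $(\xi_i)_{i>b+k}$ has a density with respect to the product of its marginals which is within $K\theta^k$ of $1$. In particular, a nonnegative function of $(\xi_i)_{i\les b}$ and $(\xi_i)_{i>b}$ has at most $1+K$ times the expectation it would have if these two vectors were independent. We call this \emph{quasi-independence}.

\begin{definition}
Centered square integrable variables $S_{a,b}$, $0\les a<b\les N$, form an \emph{almost additive family with defect $W$} if $S_{a,b}$ is $\F_{a,b}$-measurable and
$$|S_{a,c}-S_{a,b}-S_{b,c}|\les W\qquad(a<b<c).$$
The family is \emph{strict} if $S_{a,b}$ is $\F_{a+1,b}$-measurable.
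\end{definition}

Put $S_{a,b}=0$ for $a\ges b$, and
$$S=S_{0,N},\quad s=\|S\|_2,\quad X_i=S_{i-1,i},\quad G_i=|X_i|+2W,\quad d_b=\sum_{b<j\les N}\theta^{j-b}\|G_j\|_2.$$
Then
\begin{equation}\label{eq:cut}
|S_{a,c}-S_{a,i-1}-S_{i,c}|\les G_i\qquad(a<i\les c).
\end{equation}
Restricting the indices to a subset of $\{0,\dots,N\}$ gives a family with the same defect over the correspondingly merged sequence.

\begin{lemma}\label{lem:mart}
Let $A_b=\E(S|\F_{0,b})$ and $V_b=\E A_b^2$. Then $\|A_b-S_{0,b}\|_2\les Cd_b$. For a strict family, $\|A_b-S_{0,b}\|_\infty\les Cd_b$. Moreover, for $a<b$,
\begin{gather}
\|S_{a,b}-(A_b-A_a)\|_2\les C(d_a+d_b),\qquad V_0\les Cd_0^2,\qquad V_b-V_{b-1}\les Cd_{b-1}^2,\label{eq:V}\\
\|S_{a,b}\|_2^2\les C\sum_{a<i\les b}\|G_i\|_2^2.\label{eq:L2}
\end{gather}
\end{lemma}
\begin{proof}
For $b<N$ write
$$S-S_{0,b}=(S-S_{0,b}-S_{b+1,N})+\sum_{j=b+2}^N(S_{j-1,N}-S_{j,N})$$
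and condition on $\F_{0,b}$. The $j$-th term of the sum is centered, $\F_{j-1,N}$-measurable and bounded by $G_j$. So its conditional expectation is at most $K\theta^{j-b-2}\E G_j$ in modulus. The first bracket contributes at most $\E(G_{b+1}|\F_{0,b})$. This has $L^2$ norm at most $\|G_{b+1}\|_2$, and in the strict case it is at most $(1+K)\E G_{b+1}$.

The first two assertions follow, and they imply \eqref{eq:V}. Summing, $s^2\les C\sum_b d_b^2\les C\sum_i\|G_i\|_2^2$. Applied to the family restricted to $[a,b]$, this is \eqref{eq:L2}.
\end{proof}

The next lemma is a variant of the inequality of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{lemma}\label{lem:HJ}
If $W\les\sigma$ and $\|S_{a,b}\|_2\les\sigma$ for all $a,b$, then
$$\E|S|^3\les C\big(\sigma^3+\E\max_i|X_i|^3\big).$$
\end{lemma}
\begin{proof}
Let $x^2\ges32(1+K)\sigma^2$ and $G=\max_iG_i$. Let $\tau$ be the first $b$ with $|S_{0,b}|>x$, and $B=\{\tau<\infty,\ |S_{\tau+1,N}|>x/4\}$. By quasi-independence,
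$$\PP(B)\les16(1+K)\sigma^2x^{-2}\PP(\tau<\infty)\les\tfrac12\PP(\tau<\infty).$$
Outside $B\cup\{G>x/4\}$, \eqref{eq:cut} shows that $\tau<\infty$ implies $x/2<|S|\les2x$. Therefore $\PP(\tau<\infty)\les8\sigma^2x^{-2}+2\PP(G>x/4)$, and
$$\PP(|S|>2x)\les\PP(B)+\PP(G>x/4)\les C\sigma^4x^{-4}+2\PP(G>x/4).$$
Integrate against $x^2dx$.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $a<i\les c$. Let $\E^*$ be the expectation under which $(\xi_l)_{l<i}$ and $(\xi_l)_{l\ges i}$ keep their laws but are independent. For $h\in C^1(\mathbb R)$ and $i\les j\les c$ put
$$U_j=S_{a,i-1}+S_{j,c},\qquad I_j=\int_{-G_j}^{G_j}|h'(U_j+u)|\,du.$$
If the expectations exist, then
\begin{equation}\label{eq:dec}
|\E h(S_{a,c})-\E^*h(U_i)|\les\E I_i+C\sum_{j=i+1}^c\theta^{j-i}\,\E^*I_j.
\end{equation}
In particular, the characteristic functions $\varphi_{a,b}$ of $S_{a,b}$ satisfy
\begin{equation}\label{eq:deccf}
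|\varphi_{a,c}(t)-\varphi_{a,i-1}(t)\varphi_{i,c}(t)|\les C|t|d_{i-1}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:cut}, $|h(S_{a,c})-h(U_i)|\les I_i$. Since $U_c=S_{a,i-1}$,
$$(\E-\E^*)h(U_i)=\sum_{j=i+1}^c(\E-\E^*)\big(h(U_{j-1})-h(U_j)\big).$$
The $j$-th difference is bounded by $I_j$ and depends only on $(\xi_l)_{l<i}$ and $(\xi_l)_{l\ges j-1}$. Apply \eqref{eq:mix} with $k=j-i-1$.
\end{proof}

\section{Third moment and characteristic function}\label{sec:third}
In this section the defect is $W=1$, and
$$\Gamma:=\sum_{i=1}^N\E G_i^3<\infty.$$
Note that $N\les\Gamma$, and $s^2\les C\Gamma$ by \eqref{eq:L2}. For $i\in\mathbb Z$ define the weights
$$w_i=\max\Big\{1,\ \max_{1\les j\les N}\|G_j\|_3(1+|i-j|)^{-2/5}\Big\}.$$
For all $i,j$ and all finite $I\subset\mathbb Z$ they satisfy
\begin{equation}\label{eq:w}
w_j\les w_i(1+|i-j|)^{2/5},\qquad\sum_{i\in I}w_i^3\les|I|+C\Gamma,\qquad d_i\les Cw_i.
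\end{equation}
By \eqref{eq:L2} and Lemma \ref{lem:HJ},
\begin{equation}\label{eq:L3}
\|S_{a,b}\|_3\les C\Big(\sum_{a<i\les b}w_i^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:third}
$|\E S^3|\les C\Gamma$.
\end{proposition}

\begin{remark}
Repeated bisection of $[0,N]$ only gives a bound of order $N\log N$ for bounded increments, since every scale may contribute a term of order $N$. The proof below cuts the interval at the random time at which the partial sums are maximal.
\end{remark}

We first estimate the probability that a martingale stays above a barrier.

\begin{lemma}\label{lem:surv}
Let $\kappa\ges1$, and let $v_0,\dots,v_k>0$ satisfy $v_j\les v_i(1+|i-j|)^{2/5}$. Let $Z_0=0,Z_1,\dots,Z_k$ be a martingale whose differences $z_j$ have conditional variance at least $v_j^2$ and conditional third absolute moment at most $\kappa v_j^3$. For $y\ges v_0$ put $t_j=y^2+v_1^2+\dots+v_j^2$. Then
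$$\E\big[t_k+Z_k^2;\ Z_j\ges-y-\kappa v_j\text{ for all }j\big]\les Cy\sqrt{t_k},$$
where $C$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
Rescale so that $y=1$. We have $v_j^2(1+j)^{1/5}\les t_j\les(1+j)^{9/5}$, hence $v_j\les t_j^{4/9}$. Let $\tau$ be the first $j$ with $Z_j<-1-\kappa v_j$. Put $M_l=1+\E|Z_{l\wedge\tau}|$ and $\omega_l=2\kappa t_l^{4/9}$. Then $M_l$ is nondecreasing and $M_l\les C\sqrt{t_l}$.

Let $x\ges\omega_l$ and $j\les l$. The conditional expectation of $z_j^2{\bf 1}_{\{|z_j|\les x\}}$ is at least $v_j^2-\kappa v_j^3/x\ges v_j^2/2$. The convex function $f(z)=\sqrt{z^2+x^2}-x$ satisfies $0\les f(z)\les|z|$, and $f''\ges1/(12x)$ on $[-2x,2x]$. Summing the expected increments of $f(Z_{j\wedge\tau})$ gives
\begin{equation}\label{eq:occ}
\sum_{j\les l}v_j^2\,\PP(\tau\ges j,\ |Z_{j-1}|\les x)\les48\,xM_l\qquad(x\ges\omega_l).
\end{equation}
Take $x=2\kappa\sqrt{t_l}$ and use $\PP(\tau\ges j,\,|Z_{j-1}|>x)\les M_l/x$. We get $\sum_{j\les l}v_j^2\PP(\tau\ges j)\les CM_l\sqrt{t_l}$, and therefore
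\begin{equation}\label{eq:surv}
t_l\,\PP(\tau>l)+\E Z_{l\wedge\tau}^2\les CM_l\sqrt{t_l}.
\end{equation}

It remains to show that $M_k\les C$. Let $i<l$ and $x\ges\omega_l$. Since $|z|=z+2z^-$,
$$M_l-M_i\les2\E[Z_{l\wedge\tau}^-;\tau>i]\les6x\,\PP(\tau>i)+2\sum_{j\les l}\E[(Z_j+3x)^-;\tau\ges j].$$
On $\{\tau\ges j\}$ we have $Z_{j-1}\ges-x$, so
$$(Z_j+3x)^-\les(|z_j|-|Z_{j-1}|-x)^+\les|z_j|^3(|Z_{j-1}|+x)^{-2}.$$
Take conditional expectations, and apply \eqref{eq:occ} with $x,2x,4x,\dots$ in place of $x$. The last sum is then seen to be at most $C\omega_lM_l/x$. With \eqref{eq:surv} and the choice $x=2\kappa t_l^{17/36}$ we obtain
$$M_l-M_i\les Ct_l^{-1/36}M_l\qquad\text{if }t_l\les4t_i.$$
As $t_j-t_{j-1}\les t_j^{8/9}$, for every sufficiently large $t_l$ there is an $i$ with $t_l/4\les t_i\les t_l/2$. Iterate, starting from $l=k$, until $t_l$ falls below a large constant. The product of the factors $(1-Ct_l^{-1/36})^{-1}$ is bounded, so $M_k\les C$.
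\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:third}]
In Steps 1--3 the family is strict.

\emph{Step 1: adding noise.} Let $q=\lceil\Gamma\rceil$. For $i\notin\{1,\dots,N\}$ let $\xi_i$ be constant and $X_i=0$. Let $\varepsilon_i$ be independent symmetric signs, independent of the $\xi_i$. For $-q\les a\les b\les N+q$ put
$$\tilde S_{a,b}=S_{\max\{a,0\},\min\{b,N\}}+\sum_{a<i\les b}w_i\varepsilon_i.$$
This is a strict family with defect $1$ over the pairs $(\xi_i,\varepsilon_i)$. Its total $\tilde S=\tilde S_{-q,N+q}$ satisfies $\E\tilde S^3=\E S^3$.

Write $U_b^-=\tilde S_{-q,b}$ and $U_b^+=\tilde S_{b,N+q}$. Let $A_b$ and $B_b$ be the conditional expectations of $\tilde S$ given the pairs with $i\les b$ and with $i>b$, respectively. By Lemma \ref{lem:mart} and its time reversal, $|A_b-U_b^-|+|B_b-U_b^+|\les Cw_b$. So there is a constant $\kappa\ges1$ with
\begin{equation}\label{eq:AB}
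|A_b-A_a-\tilde S_{a,b}|+|B_a-B_b-\tilde S_{a,b}|\les\kappa(w_a+w_b)\qquad(a\les b).
\end{equation}
For $y\ges w_b$ define
\begin{align*}
E_b^-(y)&=\{\tilde S_{a,b}\ges-y-\kappa w_a\text{ for all }a<b\},&t_b^-&=y^2+\sum_{-q<i\les b}w_i^2,\\
E_b^+(y)&=\{\tilde S_{b,c}\les y+\kappa w_c\text{ for all }c>b\},&t_b^+&=y^2+\sum_{b<i\les N+q}w_i^2.
\end{align*}
Let $Z_j$ be the conditional expectation of $-U_b^+$ given the pairs with $b<i\les b+j$. By Lemma \ref{lem:mart}, $|Z_j+\tilde S_{b,b+j}|\les Cw_{b+j}$. So the $j$-th difference is bounded by $|X_{b+j}|+Cw_{b+j}$, and by quasi-independence its conditional third absolute moment is at most $Cw_{b+j}^3$. Because of the noise, its conditional variance is at least $w_{b+j}^2$. Thus Lemma \ref{lem:surv} applies, with a larger constant in place of $\kappa$. It applies in the same way to $U_b^-$, with time reversed. We get
\begin{equation}\label{eq:Epm}
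\E[t_b^\pm+(U_b^\pm)^2;E_b^\pm(y)]\les Cy\sqrt{t_b^\pm},\qquad\E[y+|U_b^\pm|;E_b^\pm(y)]\les Cy.
\end{equation}
The second bound follows from the first, as $y+|U|\les2(t+U^2)/\sqrt t$ when $t\ges y^2$.

\emph{Step 2: the two maxima.} Let $M_b=\max_{a\les b}A_a$, $M=M_{N+q}$ and $\delta_b=M_b-M_{b-1}$. Since $A_b=M_b$ whenever $\delta_b>0$, summing the increments of $3M_b^2A_b-2M_b^3$ yields
$$3M^2\tilde S-2M^3=3\sum_bM_{b-1}^2(A_b-A_{b-1})+\sum_b(3M_{b-1}\delta_b^2+\delta_b^3).$$
The first sum has expectation zero. Put $H_b=|X_b|+Cw_b$, with $C$ so large that $|A_b-A_{b-1}|+\kappa w_{b-1}\les H_b$ and $|A_b-U_{b-1}^-|\les H_b$. If $\delta_b>0$, then $A_b>A_a$ for all $a<b$, so $E_{b-1}^-(H_b)$ occurs by \eqref{eq:AB}. Hence
$$0\les3M_{b-1}\delta_b^2+\delta_b^3\les3H_b^2\,(H_b+|U_{b-1}^-|)\,{\bf 1}_{E_{b-1}^-(H_b)}.$$
Now $H_b$ is a function of $\xi_b$ alone. By quasi-independence and \eqref{eq:Epm}, the right side has expectation at most $C\E H_b^3\les Cw_b^3$. Thus
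$$|\E(3M^2\tilde S-2M^3)|\les C\Gamma.$$
Reverse both time and sign. With $Y=\max_b(-B_b)$, the same argument gives $|\E(-3Y^2\tilde S-2Y^3)|\les C\Gamma$. Subtracting,
\begin{equation}\label{eq:Pi}
|\E\Pi|\les C\Gamma,\qquad\text{where }\Pi:=3(M^2+Y^2)\tilde S-2(M^3-Y^3).
\end{equation}

\emph{Step 3: comparison with $\tilde S^3$.} Let $D=M-Y-\tilde S$. The polynomial $\Pi-\tilde S^3$ vanishes when $D=0$. So it is the product of $D$ and a quadratic form in $(M,Y,\tilde S)$.

If $D>0$, choose $b$ with $A_b=M$. If $D<0$, choose $b$ with $-B_b=Y$. In either case
$$|D|\les|A_b+B_b-\tilde S|\les Cw_b.$$
The middle term vanishes unless $0<b<N$, so $b$ lies in this range. In either case $M$, $Y$ and $|\tilde S|$ are at most $C(|U_b^-|+|U_b^+|+w_b)$. By \eqref{eq:AB} and the extremality of $b$, both $E_b^-(y)$ and $E_b^+(y)$ occur for $y=\kappa w_b$. For this $y$ we have $\Gamma\les t_b^\pm\les C\Gamma$. Therefore
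$$|\Pi-\tilde S^3|\les\frac C\Gamma\sum_{0<b<N}w_b\prod_{\pm}\big(t_b^\pm+(U_b^\pm)^2\big){\bf 1}_{E_b^\pm(\kappa w_b)}.$$
The two factors are quasi-independent. By \eqref{eq:Epm}, $\E|\Pi-\tilde S^3|\les C\sum_{0<b<N}w_b^3\les C\Gamma$. Together with \eqref{eq:Pi}, this proves the proposition for strict families.

\emph{Step 4: general families.} The family $R_{a,b}=S_{a,b}-\sum_{a<i\les b}X_i$ has defect $1$ and zero increments. So $R'_{a,b}:=R_{a+1,b}$ is within $1$ of $R_{a,b}$; it is a strict family with defect $4$ and zero increments. Let $Y_u$ be the sum of the $X_i$ with $i\equiv u\pmod4$. Then $S$ is within $1$ of $R'_{0,N}+Y_0+Y_1+Y_2+Y_3$, and the two third moments differ by at most $C(1+s^2)\les C\Gamma$. It suffices to bound $\E(P_1P_2P_3)$, where each $P_l$ is one of these five variables.

Some $Y_u$ does not occur among $P_1,P_2,P_3$. Merge the $\xi_i$ into groups, starting a new group at each $i\ges2$ with $i\equiv u\pmod 4$. Every $X_i$ with $i\not\equiv u$ is then a function of a single group. So each of the sums $P_1\pm P_2\pm P_3$ is the total of a strict family with defect $12$ over the groups. The increments of this family are bounded by $C+3\sum|X_i|$, with at most four terms in the sum. By the strict case, $|\E(P_1\pm P_2\pm P_3)^3|\les C\Gamma$. Finally,
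$$24P_1P_2P_3=\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'(P_1+\epsilon P_2+\epsilon'P_3)^3.\qedhere$$
\end{proof}

Beyond the third moment, the errors made by bisection are summable over the scales.

\begin{proposition}\label{prop:cf}
For all real $t$,
$$|\varphi_{0,N}(t)-e^{-t^2s^2/2}|\les C\big(|t|^3\Gamma+t^4\Gamma^{3/2}\big).$$
\end{proposition}
\begin{proof}
Fix $t$. For centered $U\in L^3$ let
$$z(U)=-\tfrac12t^2\E U^2-\tfrac{\ii}6t^3\E U^3,\qquad e(U)=\E e^{\ii tU}-e^{z(U)}.$$
On independent sums $z$ is additive, so $|e|$ is subadditive. Let $a<i\les c$ and $\sigma^2=\sum_{a<j\les c}w_j^2$. We claim that
\begin{equation}\label{eq:rec}
|e(S_{a,c})|\les|e(S_{a,i-1})|+|e(S_{i,c})|+C(|t|^3w_i^3+t^4w_i\sigma^3).
\end{equation}
We must compare $e(S_{a,c})$ with the value of $e$ at $U_i$ under $\E^*$, in the notation of Lemma \ref{lem:dec}. Write $e(U)=\E h(U)-g(z(U))$, where $g(z)=e^z-1-z$ and $h(x)=e^{\ii tx}-\sum_{k=0}^3(\ii tx)^k/k!$.

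We have $|h'(x)|\les\min\{|t|^3x^2,t^4|x|^3\}$. Put $U_i'=S_{a,i-2}+S_{i+1,c}$, and $U_j'=S_{a,i-1}+S_{j+1,c}$ for $j>i$. Put $H_j=G_j+|U_j-U_j'|$. Then
$$I_j\les16\big(t^4G_j|U_j'|^3+|t|^3H_j^3\big).$$
Under the expectation that accompanies $I_j$ in \eqref{eq:dec}, we have $\|H_j\|_3\les Cw_j$, and $G_j$ is quasi-independent of each of the two terms of $U_j'$. By \eqref{eq:w} and \eqref{eq:L3}, the two expectations of $h$ differ by at most $C(t^4w_i\sigma^3+|t|^3w_i^3)$.

Next apply \eqref{eq:dec} to $x^2$ and $x^3$, with H\"older's inequality. The two values of $z$ differ by at most $Cw_i(t^2\sigma+|t|^3\sigma^2)$. On the segment between them, $|g'(z)|\les\min\{2,|z|\}\les C\min\{1,t^2\sigma^2\}$. The product of these two bounds is at most $Ct^4w_i\sigma^3$. This proves \eqref{eq:rec}.

Let $\ell=c-a$ and $\nu=\sum_{a<j\les c}w_j^3$. At least $\ell/2$ indices $i\in(a,c]$ leave two pieces of length at most $3\ell/4$. One of them has $w_i^3\les2\nu/\ell$. Since $\sigma^3\les\ell^{1/2}\nu$, this choice gives $w_i\sigma^3\les2\ell^{1/6}\nu^{4/3}$. Starting from $[0,N]$, apply \eqref{eq:rec} with this choice until all pieces have length zero. Every index serves as $i$ exactly once. The pieces of generation $k$ are disjoint and have length at most $(3/4)^kN$. Hence
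$$|e(S)|\les C|t|^3\Gamma+Ct^4\sum_{k\ges0}\big((3/4)^kN\big)^{1/6}\Gamma^{4/3}\les C(|t|^3\Gamma+t^4\Gamma^{3/2}).$$
By Proposition \ref{prop:third}, $|e^{z(S)}-e^{-t^2s^2/2}|\les C|t|^3\Gamma$.
\end{proof}

\section{A Berry-Esseen theorem for almost additive families}\label{sec:BE}

\begin{theorem}\label{thm:aa}
Let $(S_{a,b})$ be an almost additive family with defect $W$ over a sequence satisfying \eqref{eq:mix}, and let $s>0$. For every $\epsilon\ges W/s$,
$$\Delta(S)\les C\Big(\epsilon+\sum_{i=1}^N\E\big[\Psi(X_i/s);\ |X_i|>\epsilon s\big]\Big).$$
The constant depends only on $K$ and $\theta$.
\end{theorem}

We first prove a bound which is sharp when $s^2$ is comparable to $\Gamma$. The theorem then follows by truncating and regrouping.

\begin{proposition}\label{prop:core}
If $W=1$, then $\Delta(S)\les C\,\Gamma^{3/2}s^{-4}$.
\end{proposition}
\begin{proof}
Put $\Lambda=\Gamma^{3/2}s^{-4}$ and $\beta=\Gamma/s^2$. Then $\beta\ges1/C$, $\Lambda s=\beta^{3/2}$, $\beta\les C\Lambda s$ and $\max_iw_i\les C\Lambda^{1/3}s$.

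We prove $\Delta(S)\les A\Lambda$ by induction on $N$. A small number $\eta>0$, and then a large number $A$, will be chosen at the end. The constants $C$ depend on neither. We may assume $\Lambda<1/A$. This disposes of $N=1$, where $\Lambda\ges1$. Put
$$\delta=A\Lambda s/8\les s/8.$$
For a proper subinterval $[a,b]$ of $[0,N]$, the induction hypothesis gives
\begin{equation}\label{eq:ind}
\Delta(S_{a,b})\les4^4A\Lambda=C\delta/s\qquad\text{if }\|S_{a,b}\|_2\ges s/4.
\end{equation}

\emph{Step 1: three pieces.} By \eqref{eq:V}, $V_0$ and all increments $V_i-V_{i-1}$ are at most $CA^{-2/3}s^2$, and $\sum_iw_i(V_i-V_{i-1})\les C\Gamma$. By averaging there are indices $i_1<i_2$ with
$$V_{i_1}\in[\tfrac14s^2,\tfrac13s^2],\qquad V_{i_2}\in[\tfrac23s^2,\tfrac34s^2],\qquad w_{i_1},w_{i_2}\les C\beta\les C\Lambda s\les\delta.$$
Let $\mu_1,\mu_2,\mu_3$ be the laws of $S_{0,i_1-1}$, $S_{i_1,i_2-1}$, $S_{i_2,N}$, and $s_l^2$ their variances. By Lemma \ref{lem:mart},
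\begin{equation}\label{eq:pieces}
s/3\les s_l\les s,\qquad|s_1^2+s_2^2+s_3^2-s^2|\les C\Lambda s^2.
\end{equation}
Let $\gamma_l=\mathcal N(0,s_l^2)$ and $e_l=\mu_l-\gamma_l$.

\emph{Step 2: if $A$ is large, then $|\hat e_3(t)|\les\eta$ for $|t|\les1/\delta$.} Choose $R\ges1$ with $e^{-R^2/18}\les\eta/4$. If $|t|s\les R$, Proposition \ref{prop:cf} gives $|\hat e_3(t)|\les CR^4/A$.

Let $R/s<|t|\les1/\delta$. Then $|\hat\gamma_3(t)|\les\eta/4$ and $|t|\beta^{3/2}\les8/A$. Put $\ell=R^2/(8t^2)<s^2/8$. Going from left to right, divide $(i_2,N]$ into minimal intervals $(a,b]$ with $V_b-V_a\ges\ell$, and a remainder. These intervals carry a total increment of at least $s^2/8$. So on one of them
$$\nu:=\sum_{a<j\les b}w_j^3\les C\beta(V_b-V_a)\les C\beta(\ell+\nu^{2/3}).$$
Hence $\nu\les C(\beta\ell+\beta^3)$, and $|t|^3\nu+t^4\nu^{3/2}\les CR^3/A$. Also $d_{a-1},d_a,d_b\les C\nu^{1/3}$. For large $A$, \eqref{eq:V} now gives $|t|\,\|S_{a,b}\|_2\ges R/3$. Use \eqref{eq:deccf} at the two ends of $[a,b]$, and Proposition \ref{prop:cf} on $[a,b]$:
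$$|\hat\mu_3(t)|\les|\varphi_{a,b}(t)|+C|t|\nu^{1/3}\les\eta/4+CR^3/A+CRA^{-1/3}.$$
This proves the assertion.

\emph{Step 3: smoothing.} Let $\zeta$ be an independent variable with the Fej\'er density $\chi(x)=\delta(1-\cos(x/\delta))/(\pi x^2)$. Its Fourier transform is $(1-\delta|t|)^+$. The smoothing inequality \cite[XVI.3, Lemma 1]{Feller} gives, with $Z$ standard normal,
\begin{equation}\label{eq:smooth}
\Delta(S)\les2\sup_x|\PP(S+\zeta\les x)-\PP(sZ+\zeta\les x)|+\frac{4\delta}s,\qquad\frac{4\delta}s=\frac{A\Lambda}2.
\end{equation}
Let $Q(U)=\sup_z\PP(z\les U\les z+\delta)$. As $\chi(x)\les C\delta/(\delta^2+x^2)$,
$$\sup_z\E\sup_{|v|\les y}\chi(U+z+v)\les C(1+y/\delta)\,Q(U)/\delta.$$
Let $(a,i)$ be either $(0,i_1)$ or $(i_1,i_2)$, and let $a\les p\les i$. We claim that
$$Q(S_{a,p-1})\les C(1+i-p)^2\delta/s.$$
If $\|S_{a,p-1}\|_2\ges s/4$, this follows from \eqref{eq:ind}. Otherwise \eqref{eq:cut}, \eqref{eq:w} and \eqref{eq:pieces} give $s/12\les(1+i-p)^2w_i\les(1+i-p)^2\delta$, and the claim is trivial. With $\kappa=4(1+K)$ we conclude that
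\begin{equation}\label{eq:dens}
\sup_z\E\sup_{|v|\les\kappa w_p}\chi(S_{a,p-1}+z+v)\les C(1+i-p)^3/s.
\end{equation}

\emph{Step 4: decoupling.} Apply Lemma \ref{lem:dec} with $(a,i)$ as above, $c=N$ and $h(u)=\PP(u+\zeta\les x)$. Thus $|h'(u)|=\chi(u-x)$. For $j>i$, \eqref{eq:dens} with $p=i$ gives $\E^*I_j\les Cw_j/s$.

To estimate $\E I_i$, let $p$ be the largest index in $(a,i)$ with $G_p\les\kappa w_p$, and $p=a$ if there is none. If this index equals a given $p$, then the event
$$E_p=\{G_l>\kappa w_l\text{ for }p<l<i\}$$
occurs, and $S_{a,i-1}$ is within $\kappa w_p$ of $S_{a,p-1}+S_{p,i-1}$. The event $E_p$ and the variables $S_{p,i-1}$, $S_{i,N}$, $G_i$ are $\F_{p,N}$-measurable. Quasi-independence and \eqref{eq:dens} give
$$\E I_i\les\frac Cs\sum_{a\les p<i}(1+i-p)^3\,\E[G_i;E_p].$$
The variables $G_i,G_{i-2},G_{i-4},\dots$ depend on disjoint pairs of the $\xi_l$, and $\PP(G_l>\kappa w_l)\les1/\kappa$. By repeated quasi-independence, $\E[G_i;E_p]\les w_i4^{-\lfloor(i-p-1)/2\rfloor}$. So $\E I_i\les Cw_i/s$.

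Thus the right side of \eqref{eq:dec} is at most $Cw_i/s\les C\Lambda$, uniformly in $x$. Use this first for $(0,i_1)$ and then for $(i_1,i_2)$. It follows that the distribution function of $S+\zeta$ is within $C\Lambda$ of that of $\mu_1*\mu_2*\mu_3*\chi$. By \eqref{eq:pieces}, the distribution function of $sZ+\zeta$ is within $C\Lambda$ of that of $\gamma_1*\gamma_2*\gamma_3*\chi$.

\emph{Step 5: closing the induction.} Substitute $\mu_l=\gamma_l+e_l$ in $(\mu_1*\mu_2*\mu_3-\gamma_1*\gamma_2*\gamma_3)*\chi$ and expand. Six of the seven terms contain both a factor $e_l$ and a Gaussian factor. By Fourier inversion and Proposition \ref{prop:cf}, their distribution functions are bounded by
$$C\int(t^2\Gamma+|t|^3\Gamma^{3/2})e^{-t^2s^2/18}dt\les C\Lambda.$$
The seventh term is $e_1*f$, where $f=e_2*e_3*\chi$. By \eqref{eq:ind}, its distribution function is bounded by $CA\Lambda\|f\|_1$. The probability densities $\gamma_2*\chi$ and $\mu_2*\chi$ are bounded by $C/s$, the latter by \eqref{eq:dens}. So Step 2 and Plancherel's theorem give
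$$\|f\|_2\les\eta\,\|e_2*\chi\|_2\les C\eta s^{-1/2}.$$
By Chebyshev's inequality and the tail of $\chi$, the integral of $|f|$ over $\{|x|>s/\eta\}$ is at most $C\eta$. The Cauchy-Schwarz inequality on the complement gives $\|f\|_1\les C\sqrt\eta$. Now \eqref{eq:smooth} becomes
$$\Delta(S)\les(C+C\sqrt\eta\,A+A/2)\Lambda.$$
Choose $\eta$ with $C\sqrt\eta\les1/4$. Then choose $A\ges4C$ large enough for the preceding steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aa}]
Let $s=1$, and let $\lambda$ be the expression in brackets. It is positive, and we may assume that it is small. The family has defect $\lambda$. Put $X_i'=X_i{\bf 1}_{\{\lambda<|X_i|\les1\}}$ and $X_i''=X_i{\bf 1}_{\{|X_i|>1\}}$. Then
$$\sum_i\E|X_i'|^3\les\lambda,\qquad\sum_i\E|X_i'|^2\les1,\qquad\sum_i\E|X_i''|\les\sum_i\E|X_i''|^2\les\lambda.$$
In particular $\|X_i\|_2\les2$, so $\|S_{a,b}\|_2\les C$ by \eqref{eq:V}.

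\emph{Truncation.} The family $\bar S_{a,b}=S_{a,b}-\sum_{a<i\les b}(X_i''-\E X_i'')$ has defect $\lambda$, and its increments satisfy $|\bar X_i|\les2\lambda+|X_i'|$. Its total $\bar S$ is within $\lambda$ of $S$ outside an event of probability at most $\lambda$. By \eqref{eq:L2}, applied with defect $0$, the variance of $\sum_iX_i''$ is at most $C\lambda$. Furthermore,
$$|S|\les|S_{0,i-2}|+|S_{i+1,N}|+C+\sum_{|j-i|\les1}|X_j''|,$$
and $X_i''$ is quasi-independent of each of the first two terms. Hence $\sum_i\E|SX_i''|\les C\lambda$. It follows that $|\E\bar S^2-1|\les C\lambda$ and $\Delta(S)\les\Delta(\bar S)+C\lambda$.

\emph{Regrouping.} Let $d_b$ and $V_b$ now refer to the family $\bar S_{a,b}$. Then $d_b\les C\lambda+d_b'$, where $d_b'=\sum_{j>b}\theta^{j-b}\|X_j'\|_2$ and $\sum_b(d_b')^2\les C$. Call $i$ exceptional if
$$\max\{d_{i-1}',d_i'\}>\lambda\qquad\text{or}\qquad\lfloor V_i/\lambda^2\rfloor\neq\lfloor V_{i-1}/\lambda^2\rfloor.$$
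At most $C\lambda^{-2}$ indices are exceptional. Retain the indices $0$ and $N$, and the indices $i-1$ and $i$ for each exceptional $i$.

Let $a<b$ be consecutive retained indices. Either $b=a+1$, or $(a,b]$ contains no exceptional index. In the second case \eqref{eq:V} gives $\|\bar S_{p,q}\|_2\les C\lambda$ for $a\les p<q\les b$, and Lemma \ref{lem:HJ} applies. In both cases
$$\E|\bar S_{a,b}|^3\les C\Big(\lambda^3+\sum_{a<i\les b}\E|X_i'|^3\Big).$$
So the family $\bar S_{a,b}/\lambda$, restricted to the retained indices, has defect $1$, $\Gamma\les C\lambda^{-2}$ and standard deviation at least $1/(2\lambda)$. Proposition \ref{prop:core} gives $\Delta(\bar S)\les C\lambda$.
\end{proof}

\section{A CLT for dynamical arrays after Lindeberg and Feller}\label{sec:arrays}
We return to a mixing Gibbs-Markov system $(\Omega,\mu,T,\alpha)$.

\begin{definition}
A \emph{row} consists of centered real functions $F_1,\dots,F_k\in L^2(\mu)$ and integers $0\les\tau_1<\dots<\tau_k$, such that $S=\sum_iF_i\circ T^{\tau_i}$ has variance $s^2>0$. With $\tau_i=\infty$ for $i>k$, its \emph{Bowen constant at lag $m\ges1$} is
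$$W(m)=\max_{1\les j\les k}\ \var_{\tau_{j+m}}\Big(\sum_{i\les j}F_i\circ T^{\tau_i}\Big).$$
A \emph{dynamical array} is a sequence of rows, whose data carry an additional index $n$.
\end{definition}

The constant $W(m)$ is nonincreasing in $m$, and $W(1)$ is the constant $W$ of the abstract.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on the system, such that for every row, every $m\ges1$ and every $\epsilon\ges W(m)/s$,
\begin{equation}\label{eq:main}
\sup_x|\mu(S\les xs)-\Phi(x)|\les C\Big(\epsilon+\frac1m\sum_{i=1}^k\int_{\{m|F_i|>\epsilon s\}}\Psi\Big(\frac{mF_i}s\Big)d\mu\Big).
\end{equation}
\end{theorem}

\begin{remark}
In particular, the left side is at most
$$C\Big(\frac{W(m)}s+\frac{m^2}{s^3}\sum_i\|F_i\|_3^3\Big),\qquad\text{and also at most}\qquad C\,\frac{W(m)+m\max_i\|F_i\|_\infty}s.$$
The first expression has the form known for $m$-dependent variables \cite{Shergin,ChenShao}. The second gives the rate $O(1/s)$ of \cite{DH2} with a bound on the Bowen constant in place of a bound on H\"older norms.
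\end{remark}

An array satisfies the \emph{Lindeberg condition} if, for every $\epsilon>0$,
$$L_{n,\epsilon}:=\frac1{s_n^2}\sum_{i=1}^{k_n}\int_{\{|F_{n,i}|>\epsilon s_n\}}F_{n,i}^2\,d\mu\to0.$$
It is \emph{negligible} if $\max_i\|F_{n,i}\|_2=o(s_n)$. It satisfies the \emph{CLT} if $S_n/s_n\Rightarrow\mathcal N(0,1)$. A \emph{regrouping} replaces runs of consecutive summands by their sums, each starting at the first time of its run. It does not increase $W_n(m)$. The regularity hypothesis of the next theorem is an array version of a condition of Walters \cite{Walters}.

\begin{theorem}\label{thm:LF}
Let a dynamical array satisfy
\begin{equation}\label{eq:walters}
\lim_{m\to\infty}\limsup_{n\to\infty}W_n(m)/s_n=0.
\end{equation}
\begin{enumerate}
\item The Lindeberg condition implies the CLT and negligibility.
\item A negligible array satisfies the CLT if and only if some regrouping of it satisfies the Lindeberg condition.
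\item If $W_n(1)=o(s_n)$, then the Lindeberg condition holds if and only if the array is negligible and satisfies the CLT.
\end{enumerate}
\end{theorem}

Both theorems rest on the following lemma. For a row and $m\ges1$, put $N=\lceil k/m\rceil$ and $\Sigma_{a,b}=\sum_{am<i\les\min\{bm,k\}}F_i\circ T^{\tau_i}$.

\begin{lemma}\label{lem:family}
If $W(m)<\infty$, there is an almost additive family $(S_{a,b})$ with defect $6W(m)$, over a sequence satisfying \eqref{eq:mix}, such that $S_{0,N}=S$ and $|S_{a,b}-\Sigma_{a,b}|\les2W(m)$. It is strict if $m=1$.
\end{lemma}
\begin{proof}
Put $\tau_0=0$. Let $\xi_a$ be the word of symbols at the times in $[\tau_{am},\tau_{(a+1)m})$. Only $\xi_0$ and $\xi_N$ can be empty, so Lemma \ref{lem:psi} gives \eqref{eq:mix}. Let $S_{a,b}$ be the conditional expectation of $\Sigma_{a,b}$ given the symbols at the times in $[\tau_{am+1},\tau_{(b+1)m})$. This is $\F_{a,b}$-measurable, and $\F_{a+1,b}$-measurable if $m=1$.

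The function $\Sigma_{a,b}=\Sigma_{0,b}-\Sigma_{0,a}$ oscillates by at most $2W(m)$ on $\tau_{(b+1)m}$-cylinders, and it factors through $T^{\tau_{am+1}}$. By \eqref{eq:var} it is within $2W(m)$ of $S_{a,b}$. Since $\Sigma_{a,b}$ is additive, the defect is at most $6W(m)$. Finally, $S_{0,N}=S$ because $\tau_{(N+1)m}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=1$. Apply Theorem \ref{thm:aa}, with $6\epsilon$ in place of $\epsilon$, to the family of Lemma \ref{lem:family}. Put $Y_i=(|F_i|{\bf 1}_{\{m|F_i|>\epsilon\}})\circ T^{\tau_i}$. Then $|X_a|\les3\epsilon+\sum Y_i$, where the sum is over the at most $m$ indices with $(a-1)m<i\les am$. So $|X_a|>6\epsilon$ implies $|X_a|\les2\sum Y_i$. The function $\Psi$ is within a factor $2$ of the convex function $|x|^3/(1+|x|)$. Therefore
$$\Psi(X_a){\bf 1}_{\{|X_a|>6\epsilon\}}\les\frac Cm\sum\Psi(mY_i).$$
Integrate and sum over $a$.
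\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LF}]
Normalize so that $s_n=1$.

1. Given $\epsilon>0$, choose $m$ with $W_n(m)\les\epsilon$ for large $n$. The right side of \eqref{eq:main} is then at most $C(\epsilon+mL_{n,\epsilon/m})$, which gives the CLT. Negligibility follows from $\|F_{n,i}\|_2^2\les\epsilon^2+L_{n,\epsilon}$.

2. Sufficiency follows from part 1. Conversely, assume negligibility and the CLT. Choose lags $m_n$ such that
$$\delta_n:=W_n(m_n)+m_n\max_i\|F_{n,i}\|_2\to0.$$
The family of Lemma \ref{lem:family} has $d_b\les C\delta_n$ for all $b$. Fix $J\ges1$. By \eqref{eq:V} we can choose $0=b_0<\dots<b_J=N$, depending on $n$, with $V_{b_j}\to j/J$. Put $U_j=\Sigma_{b_{j-1},b_j}$. Then $\|U_j-(A_{b_j}-A_{b_{j-1}})\|_2\to0$, so $\E U_j^2\to1/J$. By \eqref{eq:deccf},
$$\Big|\E e^{\ii tS_n}-\prod_{j=1}^J\E e^{\ii tU_j}\Big|\les CJ|t|\delta_n\to0.$$
Pass to any subsequence along which all $U_j$ converge in distribution. The limit laws are centered, have variance at most $1/J$, and have convolution $\mathcal N(0,1)$. By Cram\'er's theorem \cite[XV.8]{Feller} they are normal, and their variances must equal $1/J$. Thus $U_j\Rightarrow\mathcal N(0,1/J)$ along the full sequence. Since the second moments converge, $U_j^2$ is uniformly integrable. With $Z$ standard normal, it follows that for every $R>0$,
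\begin{equation}\label{eq:blocks}
\sum_{j=1}^J\E\big[U_j^2;\ |U_j|>R/\sqrt J\big]\to\E[Z^2;|Z|>R].
\end{equation}
Take $R=J^{1/4}$ and let $J=J_n\to\infty$ slowly enough. The $U_j$ then form the required regrouping.

3. Only necessity remains. In the preceding argument take $m_n=1$. The family is strict, so by Lemma \ref{lem:mart} the difference $z_b=A_b-A_{b-1}$ is uniformly within $C\delta_n$ of $F_{n,b}\circ T^{\tau_{n,b}}$. It therefore suffices to prove that $\sum_b\E[z_b^2;|z_b|>\epsilon]\to0$ for every $\epsilon>0$.

Fix $j$ and consider the martingale $M_b=A_b-A_{b_{j-1}}$, $b_{j-1}\les b\les b_j$, with final value $M$. Let $\kappa$ be the first $b$ with $|M_b|>\epsilon/2$. Before time $\kappa$ all differences are at most $\epsilon$ in modulus, and $|z_\kappa|\les2|M_\kappa|$. Hence
$$\sum_{b_{j-1}<b\les b_j}\E[z_b^2;|z_b|>\epsilon]\les\E[4M_\kappa^2+(M-M_\kappa)^2;\kappa<\infty]\les4\E[M^2;\kappa<\infty].$$
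By Doob's inequality, $\PP(\kappa<\infty)\les4\E M^2/\epsilon^2$. Split the last expectation according to whether $|M|>R/\sqrt J$, and sum over $j$. Since $\|M-U_j\|_2\to0$, the limit \eqref{eq:blocks} also holds with $M$ in place of $U_j$. We obtain
$$\limsup_n\sum_b\E[z_b^2;|z_b|>\epsilon]\les4\E[Z^2;|Z|>R]+\frac{16R^2}{J\epsilon^2}.$$
Let $J\to\infty$ and then $R\to\infty$.
\end{proof}

For Lipschitz summands the hypotheses are easy to check.

\begin{corollary}\label{cor:lip}
Put $D_{n,i}=r^{\tau_{n,i+1}-\tau_{n,i}}D_\alpha F_{n,i}$ for $i<k_n$.
\begin{enumerate}
\item If $\max_iD_{n,i}=O(s_n)$, then the Lindeberg condition implies the CLT.
\item If $\max_iD_{n,i}=o(s_n)$ or $\sum_iD_{n,i}=O(s_n)$, then the Lindeberg condition holds if and only if the array is negligible and satisfies the CLT.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:var}, $W_n(m)\les r^{m-1}(1-r)^{-1}\max_iD_{n,i}$. So Theorem \ref{thm:LF} covers everything except the case $\sum_iD_{n,i}=O(s_n)$ of part 2. There, both sides of the equivalence imply $\delta_n:=\max_i\|F_{n,i}\|_2/s_n\to0$. Replace by $0$ the $O(\delta_n^{-1/2})$ functions with $D_{n,i}>\delta_n^{1/2}s_n$. This changes $S_n$ by $o(s_n)$ in $L^2$ and does not affect the Lindeberg condition. The new array has $\max_iD_{n,i}=o(s_n)$.
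\end{proof}

\begin{remark}
In \cite[Theorem 5.3]{DSZ}, $F_{n,i}\in L$ is a block of length $l_{n,i}$, and $\tau_{n,i+1}-\tau_{n,i}\ges l_{n,i}+g_n$ with a gap $g_n>0$. The CLT is derived there from the Lindeberg condition and the two hypotheses
$$k_n^2\rho^{g_n}=O(1),\qquad\rho^{g_n}\sum_ir^{l_{n,i}}\|F_{n,i}\|=O(s_n),$$
where $\rho$ is the spectral radius of $\mathcal L$ on the centered functions in $L$. We have $\rho\ges r$, because $\mathcal L^j(f\circ T^j)=f$ and $\|f\circ T^j\|\les Cr^{-j}\|f\|$. So the second hypothesis alone gives $\sum_iD_{n,i}=O(s_n)$, and both parts of Corollary \ref{cor:lip} apply.
\end{remark}

We now show that these results are sharp. Let $T$ be the shift on $\{-1,1\}^{\mathbb N_0}$, with the uniform Bernoulli measure and coordinates $x_0,x_1,\dots$.

\begin{example}
Repeat each of $p$ signs $q$ times, as in \cite{Janson}. That is, let $\tau_i=i$ and $F_i\circ T^i=x_{q\lceil i/q\rceil}/q$ for $1\les i\les pq$. Then $S$ is a sum of $p$ independent signs, so $\Delta(S)$ is of order $p^{-1/2}$. We have $W(1)\les2$ and $W(q)=0$. For $m=1$ and $\epsilon=2p^{-1/2}$, the second term in \eqref{eq:main} vanishes. For $m=q$ and $\epsilon=0$, it equals $p^{-1/2}$. So each term of \eqref{eq:main} is attained up to a constant, including the dependence on $m$.

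Now take $p=1$ and $q=q_n\to\infty$. The Lindeberg condition holds and the CLT fails. Here $W_n(1)\les2s_n$ and $\max_iD_{n,i}\les2r^{-q_n}s_n$, and $q_n$ may grow arbitrarily slowly. So \eqref{eq:walters} cannot be replaced by boundedness. In Corollary \ref{cor:lip}(1), $O(s_n)$ cannot be replaced by $O(K_ns_n)$ for any sequence $K_n\to\infty$.
\end{example}

\begin{example}
Fix $c>0$. Let $u_n$ be the indicator of $\{x_0=\dots=x_{n-1}=1\}$, and put
$$k_n=2^n,\qquad\tau_{n,i}=in,\qquad F_{n,i}=2^{-n/2}x_0+c(u_n-u_n\circ T^n).$$
The terms involving $u_n$ telescope. So $s_n\to1$, and the array is negligible and satisfies the CLT. Also $W_n(1)\les c$ and $W_n(2)=0$. However, $L_{n,\epsilon}\to2c^2$ for $\epsilon<c$. Thus the regrouping is needed in Theorem \ref{thm:LF}(2), and in part 3 the hypothesis cannot be weakened to $W_n(1)\les cs_n$, however small $c$ is.
\end{example}

\section{Applications to Birkhoff sums and random walks}\label{sec:appl}
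In stationary situations one normalizes by the asymptotic variance. Suppose that the standard deviations $s_k$ of the sums of length $k$ satisfy
\begin{equation}\label{eq:stat}
\Big|s_{k+l}-\sqrt{s_k^2+s_l^2}\Big|\les d\qquad(k,l\ges1).
\end{equation}
Then $|s_{2k}-\sqrt2s_k|\les d$, so $s_{2^jk}/\sqrt{2^jk}$ converges geometrically as $j\to\infty$. Its limit $\sigma$ does not depend on $k$, since $|s_{pk}-\sqrt ks_p|\les kd$. Hence
\begin{equation}\label{eq:sigma}
|s_k-\sigma\sqrt k|\les Cd.
\end{equation}
Replacing $s_k$ by $\sigma\sqrt k$ therefore changes the Kolmogorov distance by at most $Cd/(\sigma\sqrt k)$.

\begin{corollary}\label{cor:birk}
Let $f\in L^3(\mu)$ be centered and $S_kf=\sum_{j<k}f\circ T^j$. Assume the Bowen property $W_f:=\sup_k\var_k(S_kf)<\infty$. Then $\sigma_f^2=\lim_k\|S_kf\|_2^2/k$ exists. If it is positive, then
$$\sup_x\big|\mu(S_kf\les x\sigma_f\sqrt k)-\Phi(x)\big|\les\frac C{\sigma_f\sqrt k}\Big(W_f+\min\Big\{\|f\|_\infty,\frac{\|f\|_3^3}{\sigma_f^2}\Big\}\Big).$$
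\end{corollary}
\begin{proof}
The row $F_i=f$, $\tau_i=i-1$ has $W(1)\les W_f$. Lemmas \ref{lem:family} and \ref{lem:mart} give \eqref{eq:stat} with $d=C(W_f+\|f\|_2)$. By \eqref{eq:sigma} with $k=1$, we have $\sigma_f\les Cd$. Distinguishing whether $\|f\|_2\les W_f$, we see that $d$ is at most a constant times the bracket. So we may assume $s_k\ges\sigma_f\sqrt k/2$, as otherwise the bound is trivial. Apply Theorem \ref{thm:main} with $m=1$, once with $\epsilon=W_f/s_k$ and once with $\epsilon=(W_f+\|f\|_\infty)/s_k$.
\end{proof}

\begin{remark}
For $f\in L$, \eqref{eq:var} gives $W_f\les\sum_{\ell\ges1}\min\{2\|f\|_\infty,r^\ell D_\alpha f\}$. So for centered $f_n\in L$, the sums $S_{k_n}f_n/(\sigma_{f_n}\sqrt{k_n})$ are asymptotically standard normal as soon as
\begin{equation}\label{eq:log}
\|f_n\|_\infty\log\big(2+D_\alpha f_n/\|f_n\|_\infty\big)=o\big(\sigma_{f_n}\sqrt{k_n}\big).
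\end{equation}
Theorem 4.1 of \cite{DSZ} assumes $\|f_n\|^3=o(\sigma_{f_n}^3\sqrt{k_n})$, which implies \eqref{eq:log} because $\sigma_f\les C\|f\|$. For uniformly bounded $f_n$ with variances bounded below, the admissible Lipschitz constants thus grow from $o(k_n^{1/6})$ to $\exp(o(\sqrt{k_n}))$.

One cannot replace $o$ by $O$ in \eqref{eq:log}. On the Bernoulli shift, let $g$ be the indicator of the $n$-cylinder $(1,\dots,1,-1)$, and put $f_n=S_ng-n2^{-n}$ and $k_n=2^{n-1}$. Occurrences of this word cannot overlap. So $\|f_n\|_\infty\les1$, $D_\alpha f_n\les r^{-2n}$ and $\sigma_{f_n}^2k_n\sim n^2/2$. But $S_{k_n}f_n$ has an atom of mass at least $1-(k_n+n)2^{-n}$, which tends to $1/2$.
\end{remark}

Our last application supplies the rate in the CLT of \cite{BH}.

\begin{corollary}
Let $\phi$ be a Borel quasimorphism on a second countable topological group, that is, $W:=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|<\infty$. Let $g_1,g_2,\dots$ be independent and identically distributed with $\E|\phi(g_1)|^3<\infty$. Let $\ell$ and $\sigma^2$ be the asymptotic mean and variance of $\phi(g_1\cdots g_k)$ per step. If $\sigma>0$, then
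$$\sup_x\Big|\PP\big(\phi(g_1\cdots g_k)-k\ell\les x\sigma\sqrt k\big)-\Phi(x)\Big|=O(k^{-1/2}).$$
\end{corollary}
\begin{proof}
The centered variables $S_{a,b}=\phi(g_{a+1}\cdots g_b)-\E\phi(g_{a+1}\cdots g_b)$ form a strict family with defect $2W$ over an independent sequence. They satisfy \eqref{eq:stat} with $d=2W$, so $\sigma$ exists and \eqref{eq:sigma} holds. The means are additive up to $W$, so $\ell$ exists and $|\E\phi(g_1\cdots g_k)-k\ell|\les W$. Apply Theorem \ref{thm:aa} with $\epsilon=2W/s_k$.
\end{proof}

\end{document}
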